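# On the third moment of $L(\frac12,\chi_d)$: a proof without the sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Diaconu and Whitehead that the smoothed third moment of quadratic Dirichlet $L$-functions has a secondary term of size $X^{3/4}$. The proof needs neither the $D_4$ Weyl group multiple Dirichlet series nor a sieve. It also lowers the error term from $O(X^{2/3+\delta})$ to $O(X^{5/8+\delta})$.

## 1. Introduction

**Statement of the main results.** Let
$$Z_0(s)=\sideset{}{^*}\sum_d L(\tfrac12,\chi_{2d})^3d^{-s},$$
where starred sums run over odd square-free positive integers. Diaconu and Whitehead [DW] continued this series to $\Re s>\frac23$ and showed that it has a pole at $s=\frac34$. We prove their theorem by a simpler method, and in a larger half-plane.

**Theorem 1.1.** *The series $Z_0(s)$ continues meromorphically to $\Re s>\frac58$. Its only poles there are at $s=1$, of order seven, and at $s=\frac34$, of order one. We have*
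$$\operatorname*{Res}_{s=3/4}Z_0(s)=\frac{9}{256\pi}\,2^{1/4}(128\sqrt2-181)\,\Gamma(\tfrac14)^4\zeta(\tfrac12)^7\prod_{p\ne2}P(p^{-1/2}),$$
*where*
$$P(x)=(1-x)^5(1+x)(1+4x+11x^2+10x^3-11x^4+11x^6-4x^7-x^8).$$
*If $\delta>0$, $\frac58+\delta\le\Re s\le1+\delta$ and $|\Im s|>1$, then*
$$Z_0(s)\ll_\delta|s|^{5(1-\Re s)+6\delta}.$$

This contains [DW, Theorem 1.1]. Mellin inversion gives the corresponding sharpening of [DW, Theorem 1.2].

**Theorem 1.2.** *Suppose that $W:(0,\infty)\to[0,1]$ is smooth and supported in $[\frac12,1]$, with $|W^{(j)}|\le1$ for $j\le3$. Write $\widehat W$ for its Mellin transform. For $X\ge1$ and $\delta>0$,*
$$\sideset{}{^*}\sum_dL(\tfrac12,\chi_{2d})^3\,W\Big(\frac dX\Big)=XQ_W(\log X)+\operatorname*{Res}_{s=3/4}Z_0(s)\cdot\widehat W(\tfrac34)X^{3/4}+O_\delta(X^{5/8+\delta}).$$
*The polynomial $Q_W$ is determined by $W$ and the principal part of $Z_0$ at $s=1$, and has degree six if $W\neq0$.*

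**Relation to previous work.** Soundararajan [S] first evaluated the third moment. Diaconu, Goldfeld and Hoffstein [DGH] improved the error term and predicted the secondary term. Zhang [Z] computed that term conditionally and found the polynomial $P$. Young [Y] reached the error $O(X^{3/4+\varepsilon})$ by treating the square-free condition recursively.

The proof in [DW], like its function field model [D], passes to a series over all $d$ whose correction polynomials [BFH, CG] produce a full group of functional equations. It takes the continuation and convexity bound for the twists of that series from [DGH], refines the bound using the explicit $p$-part, and sieves back to square-free $d$. The recent paper [DIPP] describes this framework as the only known way to detect the secondary term. Closest in spirit to our argument is the work of Čech [C2], who treats the square-free series directly and obtains the error $O(X^{7/8+\varepsilon})$. He notes that passing $\frac34$ would require a way to iterate the two functional equations. We supply one.

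Several ingredients are borrowed. The two involutions, the vector form of the functional equations and the use of Bochner's theorem come from [BFH, DGH]. Growth bounds are carried through Bochner's theorem as in [C1, Appendix C]. Our three local coordinates are analogous to the three parts of the $p$-part in [D, DW], and, as there, the residue at $\frac34$ is found by transporting the pole at $1$. The idea of a self-improving statement was suggested by [Y], although our recursion is different.

**Overview of the argument.** The series $\sum^*L(\frac12+u,\chi_{2d})^3d^{-1/2-v}$ has an exact functional equation in $u$, which survives if we insert an Euler product weight in the summand. The functional equation in $v$ changes the weight, by an explicit triangular $3\times3$ matrix at each prime. Section 2 records these facts.

We do not look for a weight preserved by both equations. Instead, we add to the weight one elementary term adapted to the equation in $v$, add its mirror image under the equation in $u$, and *subtract the values of these two terms at the point we wish to reach*. At that point the weight is unchanged, so there is nothing to sieve. In Section 3 this turns continuation to $\Re v>\theta$, for all weights close enough to $1$, into continuation to $\Re v>\theta/2$. Starting from $\theta=\frac12$, two applications give $\Re s>\frac34$ and then $\Re s>\frac58$. Section 4 examines the poles.

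Apart from textbook facts about Dirichlet $L$-functions and holomorphic functions, we use only Heath-Brown's fourth moment bound and Bochner's tube theorem. Both are stated below.

## 2. Properties of weighted double Dirichlet series

**Definitions.** Throughout, $p$ is an odd prime, $d$ and $n$ are odd, positive and square-free, and $a,b\in\{\pm1,\pm2\}$. For square-free $D$, let $\chi_D$ be the primitive character attached to $\mathbb Q(\sqrt D)$, with $\chi_1=1$. Put $n^*=\chi_{-1}(n)n$, so that quadratic reciprocity reads $\chi_d(n)=\chi_{n^*}(d)$. A superscript $(2)$ removes the Euler factor at $2$.

For $z=(u,v)\in\mathbb C^2$, put
$$x=p^{-1/2-u},\qquad y=p^{-1/2-v},\qquad \alpha z=(-u,\,3u+v),\qquad\beta z=(u+v,\,-v).$$
The values of $x,y$ at $\beta z$ are $x'=p^{-v}x$ and $y'=1/(py)$. Write $\langle u\rangle=1+|u|$ and $\langle z\rangle=1+|u|+|v|$. All estimates, including assertions of polynomial growth, are uniform while $\Re z$ stays in a compact subset of the region under discussion.

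A *weight* $f$ assigns to each $p$ a function $f_p:\{0,\pm1\}\to\mathbb C$. We suppress $p$, call the variable $e$, and write
$$f(e)=f_0+f_1e+f_2(e^2-1),\qquad \|f\|_\kappa=|f_0|+p^\kappa|f_1|+p^{2\kappa-1}|f_2|\quad(\kappa\ge0).$$
We say that $f$ is *$\kappa$-small* if $\|f\|_\kappa\le cp^{-1-\eta}$ for all $p$, with some $c,\eta>0$. For a family of weights, the same $c,\eta$ must serve for every member. For weights depending on $z$, this is required while $\Re z$ stays in a compact set.

If $\phi-1$ is $0$-small, then $\phi[D]=\prod_p\phi_p(\chi_D(p))$ converges absolutely and is $O(|D|^\varepsilon)$. Define
$$Z_{a,b}(z;\phi)=\sideset{}{^*}\sum_d\frac{\chi_b(d)\,L^{(2)}(\frac12+u,\chi_{ad})^3\,\phi[ad]}{d^{1/2+v}},$$
and let $\mathbf Z$ be the vector of these sixteen series. Thus $Z_0(\frac12+v)=Z_{2,1}(0,v;1)$.

The following lemma lets us move the Euler factors of $L^3$ into and out of the weight.

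**Lemma 2.1.** *Let $\Re u\ge\max(0,\kappa-\frac12)$ and $1+f=(1-ex)^3(1+3xe+h)$. Then*
$$\|h\|_\kappa\ll\|f\|_\kappa+|x|^2(1+p^{2\kappa-1}),$$
*and the same holds with $f$ and $h$ exchanged. In particular, if $\Re u>\max(0,\kappa-\frac12)$, then $f$ is $\kappa$-small if and only if $h$ is.*

*Proof.* Since $ef=f_1+f_0e+f_1(e^2-1)$, we have $\|ef\|_\kappa\le2p^\kappa\|f\|_\kappa$. As $p^\kappa|x|\le1$, multiplication by $ex$ has bounded norm. So does multiplication by $(1-ex)^{-1}=1+(ex+e^2x^2)/(1-x^2)$. Now use
$$f=(1-ex)^3h-x^2(6-8ex+3e^2x^2)e^2,\qquad\|e^2\|_\kappa=1+p^{2\kappa-1}.\qquad\square$$

**The functional equation in $u$.** Let $D=ad$ have sign $\pm$, and let $kd$ be the conductor of $\chi_D$. Then
$$L^{(2)}(\tfrac12+u,\chi_D)=\gamma_D(u)\,d^{-u}L^{(2)}(\tfrac12-u,\chi_D),\tag{2.1}$$
where
$$\gamma_D(u)=2(2\pi)^{u-1/2}\,\Gamma(\tfrac12-u)\cos\Big(\frac\pi4\mp\frac{\pi u}2\Big)\,k^{-u}\,\frac{1-\chi_D(2)2^{-1/2-u}}{1-\chi_D(2)2^{-1/2+u}}.$$
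This factor depends only on $a$ and on $d$ modulo $8$. For $\Re u<\frac12$ it is holomorphic and $O(\langle u\rangle^{-\Re u})$. Expanding $\chi_b(d)\gamma_{ad}(u)^3$ in characters modulo $8$ gives, term by term,
$$\mathbf Z(z;\phi)=A(u)\,\mathbf Z(\alpha z;\phi).\tag{2.2}$$
The matrix $A(u)$ is independent of $\phi$ and preserves the index $a$. For $\Re u<\frac12$ it is holomorphic and $O(\langle u\rangle^{-3\Re u})$.

All poles will be removed by one polynomial. Let $\lambda$ run over the forms $v$, $3u+v$, $3u+2v$, once each, and $u$, $u+v$, $2u+v$, three times each. Put
$$\Pi(z)=\prod_\lambda\big(\lambda(z)^2-\tfrac14\big),\qquad\Pi^\sharp(z)=\prod_\lambda\langle\lambda(z)\rangle^2.$$
Both are invariant under $\alpha$ and $\beta$. We also put
$$\Omega_\theta=\{\Re v>\theta,\ \Re(3u+v)>\theta\},\qquad\ell_\theta(z)=\Re(3u+2v)-2\theta.$$
The tube $\Omega_\theta$ is convex and $\alpha$-invariant, and $\ell_\theta(z)>3|\Re u|$ on it.

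**Lemma 2.2.** *If $f$ is $0$-small, then $\Pi(z)\mathbf Z(z;1+f)$ converges absolutely and locally uniformly on $\Omega_{1/2}$. It is $O(\Pi^\sharp(z)\langle u\rangle^{3/4+\ell_{1/2}(z)})$ there.*

*Proof.* Heath-Brown [HB, Theorem 2] proved that, for $\Re u=0$,
$$\sum_{\substack{|D|\le X,\ D\ne1\\ D\text{ square-free}}}|L(\tfrac12+u,\chi_D)|^4\ll_\varepsilon(X\langle u\rangle)^{1+\varepsilon}.$$
The Phragmén–Lindelöf principle, applied to $\sum c_DL(\frac12+u,\chi_D)^4$ with $|c_D|=1$, extends this uniformly to $\Re u\ge0$. By Hölder's inequality the third moment is $O(X^{1+\varepsilon}\langle u\rangle^{3/4+\varepsilon})$. For $D=1$ we use the convexity bound, and $\Pi$ cancels the pole. This proves the lemma for $\Re u\ge0$, and (2.2) gives the rest. $\square$

**The functional equation in $v$.** For a weight $g$, let $\mathbf Y(v;g)$ be the vector with entries
$$Y_{a,b}(v;g)=\sideset{}{^*}\sum_n\chi_a(n)L^{(2)}(\tfrac12+v,\chi_{bn^*})\prod_{p\mid n}g_1\prod_{p\nmid n}\Big((1-y^2)g_0+y^2g_2-\chi_{bn^*}(p)\,yg_2\Big).$$
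Suppose that, for some $\nu>0$,
$$\Re v>-\tfrac12-\nu,\qquad g_1\ll p^{-3/2-2\nu},\qquad(1-y^2)g_0+(y^2\pm y)g_2=1+O(p^{-1-\nu}).\tag{2.3}$$
Then $(v-\frac12)\mathbf Y(v;g)$ converges absolutely and has polynomial growth, by the convexity bound
$$(v-\tfrac12)L^{(2)}(\tfrac12+v,\chi_{bn^*})\ll\langle v\rangle(n\langle v\rangle)^{1/2+\nu}.$$

For $\Re v<\frac12$, define a linear map $g\mapsto g'=T_vg$ by
$$g_0'=\frac{(1-y^2)g_0+(y^2-p^{-1})g_2}{1-y'^2},\qquad g_1'=p^{-v}g_1,\qquad g_2'=p^{-2v}g_2.\tag{2.4}$$
Since $y^2=p^{-1-2v}$, the definition of the norms gives
$$\|T_vg\|_\kappa\ll\|g\|_{\kappa-\Re v}+|y|^2|g_0|\qquad(\Re v\le0).\tag{2.5}$$

**Lemma 2.3.** (i) *Let $f$ be $0$-small and $g=(1-ex)^{-3}(1+f)$. Then $\mathbf Z(z;1+f)=\mathbf Y(v;g)$ for $\Re u>1$, $\Re v>\frac12$. If $f$ is $\frac12$-small, this formula continues $\mathbf Z$ meromorphically to $\Re u>1$, $\Re v>0$.*

(ii) *If $\Re v<0$ and (2.3) holds, then*
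$$\mathbf Y(v;g)=B(v)\,\mathbf Y(-v;T_vg).$$
*The matrix $B(v)$ is independent of $g$ and preserves the index $b$. For $\Re v<\frac12$ it is holomorphic and $O(\langle v\rangle^{-\Re v})$.*

*Proof.* (i) We have
$$Z_{a,b}(z;1+f)=\sideset{}{^*}\sum_d\chi_b(d)\prod_{p\mid d}y(g_0-g_2)\prod_{p\nmid d}\big(g_0+\chi_{ad}(p)g_1\big).$$
Expand the last product as a sum over $n$. The double series converges absolutely, and $\chi_b(d)\chi_{ad}(n)=\chi_a(n)\chi_{bn^*}(d)$. The sum over $d$ is therefore
$$\prod_{p\nmid n}\big(g_0+\chi_{bn^*}(p)\,y(g_0-g_2)\big).$$
Taking out $L^{(2)}(\frac12+v,\chi_{bn^*})$ gives $Y_{a,b}$. If $f$ is $\frac12$-small, then so is $g-1-3xe$, by Lemma 2.1. Hence (2.3) holds for $\Re u>1$, $\Re v>0$.

(ii) Apply (2.1) to each term, absorb $n^{-v}$ into $\prod_{p\mid n}g_1$, and expand $\chi_a(n)\gamma_{bn^*}(v)$ in characters modulo $8$. The product over $p\nmid n$ is unchanged, because $y'g_2'=yg_2$ and $(1-y'^2)g_0'+y'^2g_2'=(1-y^2)g_0+y^2g_2$. $\square$

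**Convexity.** Bochner's theorem [B] states that a holomorphic function on a connected open tube $\{z:\Re z\in U\}$ extends holomorphically to its convex hull. We need it with bounds and parameters.

**Lemma 2.4.** *If the function has polynomial growth, so does its extension. If it depends holomorphically on parameters, with growth bounds uniform in them, the same is true of the extension.*

*Proof.* A compact subset of the convex hull of $U$ lies in the convex hull of a relatively compact connected open subset of $U$. Pass to that subset and divide by $(u+c)^N(v+c)^N$ with $c,N$ large. We may then assume that the function $F$ satisfies $|F|\le1$. For $|w|>1$, the function $1/(F-w)$ also extends, so the extension of $F$ is bounded by $1$.

By Montel's theorem and uniqueness of continuation, the extension is continuous in the parameters. Its integral around a small closed contour in any one parameter vanishes on the original tube, and hence everywhere. Morera's theorem completes the proof. $\square$

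## 3. The Recursion

**Construction of the correction.** Define two weights
$$m_z=\frac1{1-y^2}+3xe,\qquad C_z=\frac{y^2}{1-y^2}(1-ex)^3.$$
The weight $1+C_z$ is the one obtained by summing imprimitive $L$-series over all odd integers. By (2.4), we have $T_vm_z=m_{\beta z}$. The relation between $f$ and $h$ in Lemma 2.1 can be rewritten as
$$1+C_z+f=(1-ex)^3(m_z+h).\tag{3.1}$$
The poles of $m_z$ at $y^2=1$ do no harm, since $\mathbf Y$ and $T_v$ involve $g_0$ only through $(1-y^2)g_0$.

**Lemma 3.1.** (i) *On $\Omega_{1/8}$, the weights $C_z$ and $C_{\alpha z}$ are $\frac34$-small.*

(ii) *If $\Re u>\frac14$ and $\Re(u+v)>0$, then $\|C_{\alpha z}\|_{3/4}\ll p^{-5/4}$.*

*Proof.* The numerator of $C_z$ is a combination of the terms $e^jx^jy^2$ with $0\le j\le3$. Here $x^jy^2=p^{-1-j/2-(ju+2v)}$. On $\Omega_{1/8}$,
$$\Re(ju+2v)=(2-\tfrac j3)\Re v+\tfrac j3\Re(3u+v)>\tfrac14.$$
The terms with $j\ge1$ are thus $O(p^{-7/4-\eta})$ for some $\eta>0$, and the term with $j=0$ is $O(p^{-5/4})$. Since $\Omega_{1/8}$ is $\alpha$-invariant, this proves (i).

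At $\alpha z$, the monomial $x^jy^2$ becomes
$$p^{-1-j/2-(4-j)u-2(u+v)}.\tag{3.2}$$
Under the hypotheses of (ii), its modulus is at most $p^{-2}$. $\square$

**Recursive continuation.** To keep track of vertical growth, define
$$M_{1/2}(z)=\langle u\rangle^{3/4},\qquad N_\theta(z)=\langle v\rangle^\theta M_\theta(\beta z),\qquad M_{\theta/2}(z)=\big(\langle u\rangle^{3\theta}N_\theta(z)N_\theta(\alpha z)\big)^{1/2}.$$
Then
$$M_{1/4}(z)=\langle u\rangle^{3/4}\big(\langle v\rangle\langle3u+v\rangle\big)^{1/4}\big(\langle u+v\rangle\langle2u+v\rangle\big)^{3/8},$$
and so
$$M_{1/8}(0,v)=\langle v\rangle^{1/4}M_{1/4}(v,-v)\ll\langle v\rangle^{15/8}.\tag{3.3}$$

**Proposition 3.2.** *Let $\theta\in\{\frac12,\frac14,\frac18\}$, and let $f$ be $(1-2\theta)$-small. Then $\Pi(z)\mathbf Z(z;1+f)$ extends holomorphically to $\Omega_\theta$, where*
$$\Pi(z)\mathbf Z(z;1+f)\ll\Pi^\sharp(z)\,M_\theta(z)\,\langle z\rangle^{O(\ell_\theta(z))}.$$
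*The constant in the exponent is absolute. If $f$ varies holomorphically in a $(1-2\theta)$-small family, the extension is jointly holomorphic and the bound is uniform.*

*Proof.* The case $\theta=\frac12$ is Lemma 2.2. We assume the result for $\theta\in\{\frac12,\frac14\}$ and prove it for $\theta/2$. Let
$$\|f\|_{1-\theta}\ll p^{-1-3\nu},\qquad0<\nu\le\tfrac1{12}.$$
Every construction below is uniform and holomorphic in families of such $f$.

For $z\in\Omega_{1/2}$, put
$$F(z)=F(z;f)=\mathbf Z(z;\,1+C_z+C_{\alpha z}+f).$$
By Lemmas 2.2 and 3.1(i), $\Pi F$ is holomorphic and of polynomial growth there. The weight is the same at $z$ and $\alpha z$, so
$$F(z)=A(u)F(\alpha z).\tag{3.4}$$

We shall continue $F$ to the tubes
$$\mathcal U=\{\Re u>2,\ \Re v>-\theta-\nu\},\qquad\mathcal V=\{\Re(u+v)>0,\ -\theta-\nu<\Re v<-\theta\}.$$
On both, $\Re u>\frac14$, $\Re(u+v)>0$ and $|y|\le p^\nu$. Let $h$ correspond to $C_{\alpha z}+f$ under (3.1), that is,
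$$1+C_z+C_{\alpha z}+f=(1-ex)^3(m_z+h).\tag{3.5}$$
By Lemmas 3.1(ii) and 2.1, on $\mathcal U\cup\mathcal V$ we have
$$\|C_{\alpha z}+f\|_{1-\theta}\ll p^{-1-3\nu},\qquad\|h\|_{1/2}\ll p^{-1-3\nu}.\tag{3.6}$$

*Step 1: continuation to $\mathcal U$.* By (3.6), the weight $m_z+h$ satisfies (2.3) on $\mathcal U$. Hence $\Pi(z)\mathbf Y(v;m_z+h)$ is holomorphic and of polynomial growth there. By Lemma 2.3(i), it equals $\Pi F$ on $\mathcal U\cap\Omega_{1/2}$.

*Step 2: continuation to $\mathcal V$.* For $z\in\mathcal V$, put $\kappa=1-2\theta-\Re v$. Since $\kappa<1-\theta+\nu$, (3.6) shows that $C_{\alpha z}+f$ is $\kappa$-small. Since $\theta\ge\frac14$, we have $\Re u>-\Re v\ge\kappa-\frac12$. So $h$ is $\kappa$-small by Lemma 2.1. Then $T_vh$ is $(1-2\theta)$-small, by (2.5) and (3.6).

Define $f'$ by
$$1+f'=(1-ex')^3(m_{\beta z}+T_vh).\tag{3.7}$$
Apply Lemma 2.1, in the form (3.1), at the point $\beta z$. As $\Re(u+v)>0$ and $1-2\theta\le\frac12$, the weight $f'-C_{\beta z}$ is $(1-2\theta)$-small. So is $C_{\beta z}$, because $\beta z\in\Omega_\theta$. The induction hypothesis therefore applies to $f'$, with $z$ as a parameter, and we put
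$$F(z)=B(v)\,\mathbf Z(\beta z;1+f')\qquad(z\in\mathcal V).\tag{3.8}$$
Then $\Pi F$ is holomorphic and of polynomial growth on $\mathcal V$.

On $\mathcal U\cap\mathcal V$ we have $\Re(u+v)>1$. There Lemma 2.3(i) gives $\mathbf Z(\beta z;1+f')=\mathbf Y(-v;T_v(m_z+h))$; we use its first assertion if $\theta=\frac12$ and its second if $\theta=\frac14$. By Lemma 2.3(ii), the definition (3.8) agrees with Step 1.

*Step 3: convexity.* On $\alpha\mathcal U\cup\alpha\mathcal V$ we have $\Re u<0$, and we define $F$ there by (3.4). Now $\Pi F$ is holomorphic and of polynomial growth on the connected tube
$$\mathcal V\cup\mathcal U\cup\Omega_{1/2}\cup\alpha\mathcal U\cup\alpha\mathcal V,$$
in which only consecutive sets meet. Lemma 2.4 extends it to the convex hull.

Let $z\in\Omega_{\theta/2}$ and $\ell=\ell_{\theta/2}(z)$. Define a real point $z_1=(u_1,v_1)$ by
$$v_1=-\theta-\tfrac12\min(\nu,\ell),\qquad3u_1+2v_1=\Re(3u+2v)=\theta+\ell.$$
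Then $3(u_1+v_1)=\ell-\frac12\min(\nu,\ell)>0$, so $z_1\in\mathcal V$. Also $u_1>\ell/3>|\Re u|$. Thus $\Re z$ lies on the segment from $z_1$ to $\alpha z_1$, and the convex hull contains $\Omega_{\theta/2}$.

We have $z_1=(\theta,-\theta)+O(\ell)$ and $\ell_\theta(\beta z_1)\le2\ell$. Consider
$$t\longmapsto\exp(t^2)\,(\Pi F)(u+t,\,v-\tfrac32t)\qquad\text{on the strip }|\Re(u+t)|\le u_1.$$
By (3.8), (3.4) and the induction hypothesis, it is bounded on the right and left edges, respectively, by constant multiples of
$$\Pi^\sharp(z)N_\theta(z)\langle z\rangle^{O(\ell)}\qquad\text{and}\qquad\Pi^\sharp(z)\langle u\rangle^{3\theta}N_\theta(\alpha z)\langle z\rangle^{O(\ell)}.$$
Indeed, the shift by $t$ costs only a power of $\langle t\rangle$, which the Gaussian absorbs. The three lines theorem bounds the value at $t=0$ by the product of these two quantities raised to the powers $\frac12\pm\Re u/(2u_1)=\frac12+O(\ell)$. Hence
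$$(\Pi F)(z)\ll\Pi^\sharp(z)M_{\theta/2}(z)\langle z\rangle^{O(\ell)}.$$

*Step 4: removal of the correction.* On $\Omega_{1/2}$ we have, by definition,
$$\mathbf Z(z;1+f)=F(z;\,f-C_z-C_{\alpha z}).\tag{3.9}$$
By Lemma 3.1(i), the weight $f-C_z-C_{\alpha z}$ is $(1-\theta)$-small and holomorphic in $z$ on all of $\Omega_{\theta/2}$. Steps 1–3, applied to this family, show that the right side of (3.9) gives the required continuation and bound. $\square$

*Remark.* The recursion stops because of Step 4. At $u=0$, the coefficient of $e$ in $C_z$ has size $p^{-3/2-2\Re v}$. So $C_z$ is $(1-2\theta)$-small throughout $\Omega_\theta$ only if $\theta\ge\frac18$.

**The residue at $v=\frac12$.** One formula will determine both the order of the pole of $Z_0$ at $1$ and its residue at $\frac34$.

**Proposition 3.3.** *Let $\phi-1$ be $\frac12$-small, and put*
$$R_p(u;\phi)=\Big(1-\frac1p\Big)\Big(\frac{\phi(0)}p+\frac12\sum_{e=\pm1}\frac{\phi(e)}{(1-ex)^3}\Big).$$
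*As a meromorphic function on $\Re u>-\frac1{12}$, the residue of $Z_{a,b}(u,v;\phi)$ at $v=\frac12$ is zero if $b\ne1$. If $b=1$, it is*
$$\tfrac12\,\zeta^{(2)}(1+2u)^6\prod_p(1-x^2)^6R_p(u;\phi),$$
*and the product converges absolutely.*

*Proof.* For $\Re u>1$, use Lemma 2.3(i). Only the term $n=b=1$ of $\mathbf Y$ has a pole, and its residue is $\frac12\prod_pR_p$. For $\Re u>-\frac1{12}$, the point $(u,\frac12)$ lies in $\Omega_{1/4}$, and $R_p=1+6x^2+O(p^{-1-\eta})$ for some $\eta>0$. The formula follows by analytic continuation. $\square$

## 4. Proofs of Main Theorems

**Proof of Theorem 1.1.** Take $\theta=\frac18$, $f=0$ and $u=0$ in Proposition 3.2. The polynomial $\Pi(0,v)$ is a nonzero multiple of $(v^2-\frac14)^8(v^2-\frac1{16})$. So $Z_0(s)$ is holomorphic for $\Re s>\frac58$, except for a possible pole at $1$ and at most a simple pole at $\frac34$.

By (3.3), $Z_0(s)\ll|s|^{15/8+O(\varepsilon)}$ on the line $\Re s=\frac58+\varepsilon$. On the line $\Re s=1+\delta$ it is bounded. Choose $\varepsilon$ small in terms of $\delta$, and apply the Phragmén–Lindelöf principle to $(s-1)^7(s-\frac34)(s+1)^{-8}Z_0(s)$, which is holomorphic by the next paragraph. Since $\frac{15}8=5(1-\frac58)$, this gives the stated bound.

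*The pole at $s=1$.* We have $\gamma_{2d}=\gamma_2$ for every $d$, with $\gamma_2(0)=1$ and $\gamma_2(u)\gamma_2(-u)=1$. Put
$$H(u,t)=(t^2-\tfrac94u^2)(t^2-\tfrac14u^2)^3\,\gamma_2(u)^{-3/2}\,Z_{2,1}(u,\tfrac12+t-\tfrac32u;\,1).$$
The polynomial in front is the product of the linear factors of $\Pi$ that vanish at $(0,\frac12)$. Hence $H$ is holomorphic near the origin, and by (2.1) it is even in $u$. Proposition 3.3 gives $H(u,\frac32u)\sim cu$ as $u\to0$, with $c>0$. Thus $H(0,0)=0$. Since $\partial_uH(0,0)=0$, we must have $\partial_tH(0,0)\ne0$. Therefore $Z_0(1+t)=t^{-8}H(0,t)$ has a pole of order exactly seven.

*The pole at $s=\frac34$.* Let $z_0=(0,\frac14)=\alpha z_0$. We use the notation of the proof of Proposition 3.2, with $\theta=\frac14$ and the fixed weight $f=-2C_{z_0}$. Consider the polar line $v=\frac14-\frac32u$ through $z_0$. It lies in $\mathcal V$ for $\frac13<\Re u<\frac13+\frac23\nu$, and hence in the convex hull of Step 3 for $|\Re u|<\frac13+\frac23\nu$. On this strip, let
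$$\varrho(u)=\frac{\Pi F_{2,1}}{\partial_v\Pi}\big(u,\tfrac14-\tfrac32u\big)$$
be the residue of $F_{2,1}$ in $v$. It is meromorphic, and regular at $0$. By (3.9),
$$\varrho(0)=\operatorname*{Res}_{s=3/4}Z_0(s).$$

Equation (2.2) persists on $\Omega_{1/4}$. With (3.8), it gives
$$F(z)=B(v)A(u+v)\,\mathbf Z(-u-v,\,3u+2v;\,1+f')\qquad(z\in\mathcal V).$$
On our line the argument of $\mathbf Z$ is $(\frac u2-\frac14,\frac12)$, and $\Re(\frac u2-\frac14)>-\frac1{12}$. Proposition 3.3 applies, with an extra factor $\frac12$ from the coefficient of $v$ in $3u+2v$. So for $\frac13<\Re u<\frac13+\frac23\nu$,
$$\varrho(u)=\tfrac14K(u)\,\zeta^{(2)}(\tfrac12+u)^6\prod_p(1-x)^6R_p,\qquad R_p=R_p(\tfrac u2-\tfrac14;1+f').\tag{4.1}$$
Here $K(u)=\sum_aA_aB_a$, where
$$A_a=\frac14\sum_{d=1,3,5,7}\gamma_{ad}(u+v)^3,\qquad\chi_2(n)\gamma_{n^*}(v)=\sum_aB_a\chi_a(n).$$

We now continue (4.1) to $u=0$. The local factors defined by (3.5) and (3.7) are holomorphic for $0\le\Re u\le\frac25$, a range that includes that of (4.1). Put
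$$q=1/p,\qquad\xi=p^{-1/4-u/2},\qquad\tau=\xi-x',\qquad g'=m_{\beta z}+T_vh.$$
On the line, $\xi^2=x$ and $\xi x'=q$. For $e=\pm1$, this gives $(1-ex')/(1-e\xi)=(1-q+e\tau)/(1-x)$. By (3.7),
$$\frac{(1-x)^3R_p}{1-q}=\big((1-q)^3+3(1-q)\tau^2\big)g_0'+\big(3(1-q)^2+\tau^2\big)\tau g_1'+q(1-x)^3g'(0).\tag{4.2}$$

In our range, $|x|$ and $|y'|^2$ are at most $p^{-1/2}$, while $|x'|^2\le p^{-11/10}$ and $|y|^2\le p^{-3/10}$. By (3.2), $C_{\alpha z}+f=O(p^{-3/2})$, so $h=6x^2e^2+O(p^{-3/2})$. Write $\equiv$ for equality up to $O(p^{-11/10})$. From (2.4),
$$\tau^2\equiv x-2q,\qquad(1-y'^2)g_0'\equiv1+6x^2,\qquad\tau g_1'\equiv3q,\qquad qg'(0)\equiv q.$$
Therefore
$$(1-y'^2)(1-x)^3R_p\equiv(1-q)\big((1+3x-9q)(1+6x^2)+9q+q\big)\equiv1+3x+6x^2\equiv(1-x)^{-3}.$$
Thus $E_p(u)=(1-y'^2)(1-x)^6R_p$ is $1+O(p^{-11/10})$, uniformly in the range. Since $y'^2=p^{-1/2-3u}$, formula (4.1) becomes
$$\varrho(u)=\tfrac14K(u)\,\zeta^{(2)}(\tfrac12+u)^6\,\zeta^{(2)}(\tfrac12+3u)\prod_pE_p(u).$$
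This continues to $\Re u>0$. Letting $u\to0^+$, we obtain
$$\operatorname*{Res}_{s=3/4}Z_0(s)=\tfrac14K(0)\,(1-2^{-1/2})^7\,\zeta(\tfrac12)^7\prod_pE_p(0).\tag{4.3}$$

*The odd primes.* At $z_0$ we have $x=p^{-1/2}$, $q=x^2$, $y^2=x^3$, $y'^2=x$ and $\tau=x^{1/2}(1-x)$. The left side of (3.5) is $1$. So $g'=T_{1/4}g$ with $g=(1-ex)^{-3}$, that is,
$$g_0=\frac{1+3x^2}{(1-x^2)^3},\qquad g_1=\frac{3x+x^3}{(1-x^2)^3},\qquad g_2=g_0-1.$$
By (2.4),
$$g_0'=(1+x)g_0+x^2,\qquad\tau g_1'=x(1-x)g_1,\qquad g'(0)=g_0+x+x^2.$$
Substitution in (4.2) gives
$$\frac{R_p}{1-x^2}=(1+7x+13x^2+7x^3+x^4)g_0+x(3+7x+3x^2)g_1+x^2(1+x)(1+6x+x^2).$$
The first two terms add up to $(1+4x+10x^2+6x^3)/(1-x)^3$. Since $E_p(0)=(1-x)^7R_p$,
$$E_p(0)=(1-x)^5(1+x)\big[1+4x+10x^2+6x^3+x^2(1+x)(1-x)^3(1+6x+x^2)\big]=P(x).$$
In particular, $E_p(0)>0$.

*The places $2$ and $\infty$.* Put
$$r=2^{-1/4},\qquad G=2(2\pi)^{-1/4}\Gamma(\tfrac14),\qquad G_+=G\cos\tfrac\pi8,\qquad G_-=G\sin\tfrac\pi8.$$
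If $D$ has sign $\pm$, then $\gamma_D(\frac14)/G_\pm$ equals $1+\chi_D(2)r+r^2$, $r^3$ or $r^2$, according as $D\equiv1$, $2$ or $3\pmod 4$. Using $\chi_{n^*}(2)=\chi_2(n)$, we find at $u=0$ that
$$A_{\pm1}=(2+\tfrac72r^2)G_\pm^3,\qquad A_{\pm2}=\tfrac r4G_\pm^3,$$
$$B_{\pm1}=\tfrac r2(G_+\pm G_-),\qquad B_{\pm2}=\tfrac{1+r^2}2(G_+\pm G_-).$$
Since $G_+^3(G_++G_-)+G_-^3(G_+-G_-)=3G^4/(2\sqrt2)$, it follows that
$$K(0)=\frac{3G^4}{2\sqrt2}\cdot\frac{r(9+15r^2)}8=\frac9{8\pi}\,2^{1/4}(6+5\sqrt2)\,\Gamma(\tfrac14)^4.$$
Finally, $(6+5\sqrt2)(1-2^{-1/2})^7=(128\sqrt2-181)/8$. So (4.3) is the stated residue. It is nonzero, and the proof is complete. $\square$

**Proof of Theorem 1.2.** We may assume that $\delta<\frac18$. By Mellin inversion, the sum equals
$$\frac1{2\pi i}\int_{(2)}\widehat W(s)Z_0(s)X^s\,ds.$$
Three integrations by parts give $\widehat W(s)\ll|s|^{-3}$ for $\frac12\le\Re s\le2$, uniformly in $W$. By Theorem 1.1 we may move the contour to $\Re s=\frac58+\delta$, where $Z_0(s)\ll_\delta|s|^{15/8+\delta}$. Since $\frac{15}8+\delta<2$, the new integral is $O_\delta(X^{5/8+\delta})$. The poles at $1$ and $\frac34$ give the two main terms. If $W\ne0$, then $\widehat W(1)>0$, so $Q_W$ has degree six. $\square$

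## References

[B] S. Bochner, *A theorem on analytic continuation of functions in several variables*, Ann. of Math. 39 (1938), 14–19.

[BFH] D. Bump, S. Friedberg and J. Hoffstein, *Sums of twisted GL(3) automorphic L-functions*, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 131–162.

[C1] M. Čech, *The Ratios conjecture for real Dirichlet characters and multiple Dirichlet series*, arXiv:2110.04409.

[C2] M. Čech, *Moments of real Dirichlet L-functions and multiple Dirichlet series*, arXiv:2402.07473.

[CG] G. Chinta and P. E. Gunnells, *Weyl group multiple Dirichlet series constructed from quadratic characters*, Invent. Math. 167 (2007), 327–353.

[D] A. Diaconu, *On the third moment of $L(\frac12,\chi_d)$ I: the rational function field case*, arXiv:1801.00486.

[DGH] A. Diaconu, D. Goldfeld and J. Hoffstein, *Multiple Dirichlet series and moments of zeta and L-functions*, Compositio Math. 139 (2003), 297–360.

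[DIPP] A. Diaconu, B. Ion, V. Paşol and A. A. Popa, *On the second moment and non-vanishing of central values of Hecke L-functions of r-th order characters*, arXiv:2607.27131.

[DW] A. Diaconu and I. Whitehead, *On the third moment of $L(\frac12,\chi_d)$ II: the number field case*, J. Eur. Math. Soc. 23 (2021), 2051–2070.

[HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995), 235–275.

[S] K. Soundararajan, *Nonvanishing of quadratic Dirichlet L-functions at $s=\frac12$*, Ann. of Math. 152 (2000), 447–488.

[Y] M. P. Young, *The third moment of quadratic Dirichlet L-functions*, Selecta Math. 19 (2013), 509–543.

[Z] Q. Zhang, *On the cubic moment of quadratic Dirichlet L-functions*, Math. Res. Lett. 12 (2005), 413–424.
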